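\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Var}{\mathrm{Var}\,}

\begin{document}

\title{Origin and exponents of multi-scale clustering in granular surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically the clusters of grains carried by a layer flowing over a static bed. We prove that a slow change with depth, from a non-percolating to a percolating state, forces detached clusters at every scale up to a power of the thickness $R$. This holds for any local rule linking the grains, in any dimension $D$, and for short- or long-range correlated fluctuations. The size exponent and fractal dimension, when they exist, obey $\alpha\le 3/2+D/d_f$. For a planar layer of independent grains we determine the size distribution up to constant factors, for every power-law depth profile. A linear profile gives $\alpha=223/91$, $d_f=91/48$ and an exponential cutoff at diameter $R^{4/7}$. Finally, we discuss what the power laws seen in rotating drums imply about criticality.
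\end{abstract}

\maketitle

When a granular pile flows, a thin layer slides over a bed at rest, and the grains of this layer move in groups. Bonamy {\it et al.}~\cite{Bonamy} isolated these groups in a rotating drum, by linking beads in contact that have either aligned velocity fluctuations or a high local volume fraction. They found clusters of fractal dimension $d_f$ whose mass $N$ is distributed as $N^{-\alpha}$, with sizes reaching the thickness of the layer. They inferred that the flowing phase is critical, and suggested that erosion of the bed produces the power law. Correlated motion and rigid regions have since been studied on inclined planes~\cite{Pouliquen} and in simulated flows~\cite{Dashti,Naald}.
To our knowledge, three questions still lack a proved answer:
(i) under which conditions must clusters of all sizes appear?
(ii) how is $\alpha$, measured between $1.5$ and $2.9$, related to $d_f$?
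(iii) does the power law really exclude a characteristic length?
The closest theory is gradient percolation~\cite{Sapoval,Gastner}. Nolin proved the exponents of its front~\cite{NolinG}. Its finite clusters were simulated by Manna~\cite{Manna}, who found $\alpha=2.45\pm0.01$ for a linear profile and gave empirical fits for other profiles. Sornette argued heuristically that sweeping a parameter through a threshold yields power laws without tuning~\cite{Sornette}.

We give here two theorems on these questions. The first shows that a bed forces multi-scale clustering and bounds $\alpha$ in terms of $d_f$. It needs no monotonicity of the linking rule, no positive association and no isotropy. The second gives the exact exponents and the cutoff of a planar layer, and accounts for the values simulated in Ref.~\cite{Manna}. Both rest on statistical hypotheses that we do not derive from the equations of motion.

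{\em Theoretical setup:} Space is divided into cells $x\in\Z^D$, $D\ge2$, each holding at most one bead center. Distances are measured in cells with the maximum norm, and $B(x,\ell)$ is the box of radius $\ell$ around $x$. The last coordinate $z$ is the depth. The beads occupy a slab $0\le z\le R$ made of the flowing layer and the top of the bed.

A frame is a random graph whose vertices are the beads and whose links have length at most $b$. Its law is invariant under translations along the free surface. A cluster is a connected component. It is {\it detached} if it is finite and does not reach $z=R$. An event is {\it on} a set $S$ if it is determined by the occupation of $S$ and the links with an end in $S$. We write $E_h$ for the event $E$ moved down by $h$ cells.

Let ${\cal A}(x,\ell)$ be the event that a chain of links joins $B(x,\ell)$ to the outside of $B(x,2\ell)$. It is an event on $B(x,2\ell)$, and we call its probability $q_\ell(z)$, where $z$ is the depth of $x$. We make three hypotheses. All constants, including the generic $c,C>0$, are independent of $R$.

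(H1) {\it Decorrelation.} There are $\eta>0$ and $\ell_0$ such that, for $\ell\ge\ell_0$, $\|x-y\|\ge10\ell$, and events $E$ on $B(x,2\ell)$ and $F$ on $B(y,2\ell)$,
\[
\Pp(E\cap F)\le\max\{\Pp(E),\Pp(F)\}^{1+\eta}.
\]

(H2) {\it Slow variation.} There are $K\ge1$ and $0<a\le D$ such that, for every event $E$ on a finite set $S$,
\begin{gather*}
\sqrt{\Pp(E_h)\Pp(E_{-h})}\ge e^{-I(S)h^2/R^2}\,\Pp(E),\\
I(S)=K\min\{|S|,(1+\diam S)^a\}.
\end{gather*}
This is required only when both translates of $S$ lie in the slab, farther than $R/100$ from its faces.

(H3) {\it Fluid above, bed below.} There are $\theta>0$ and a function $\delta(\ell)\to0$ such that, for $\ell\le R/100$, one has $q_\ell(z)\le\delta(\ell)$ for $R/8\le z\le R/4$ and $q_\ell(z)\ge\theta$ for $3R/4\le z\le7R/8$.

The second half of (H3) holds if each cell of the lower band has probability at least $\theta$ of being linked to the bottom.

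Hypotheses (H1) and (H2) do not restrict the linking rule. Suppose that the occupation of $x$ and the links at $x$ are given by a fixed function of variables $\omega_y$, $\|y-x\|\le b$. These variables may encode positions and velocity fluctuations. This covers both rules of Ref.~\cite{Bonamy}, with any thresholds, once Voronoi cells are truncated at a fixed distance. Two classes of fields are considered:
\begin{itemize}
\item[(I)] The $\omega_x$ are independent, with densities $f_{z/R}$ such that $\partial_s^2\log f_s\ge-K_0$. The beads themselves may then be strongly correlated at short range. Here $a=D$.
\item[(II)] $\omega_x=\mu_0+\mu_1z/R+\phi_x$, where $\phi$ has finitely many independent, centered, stationary Gaussian components. Their spectral densities on $[-\pi,\pi]^D$ lie between two constant multiples of $|\kappa|^{a-D}$. For $a<D$ the correlations are long ranged.
\end{itemize}
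Let us check that (H1) and (H2) hold in both classes. An event on $S$ depends on the variables in the $b$-neighborhood $T$ of $S$, and $|T|\le C|S|$.

In class (I), independence gives (H1) with $\eta=1$. Moreover $\sqrt{f_{s+t}f_{s-t}}\ge e^{-K_0t^2/2}f_s$. We multiply over $T$ with $t=h/R$, integrate over $E$ and use the Cauchy--Schwarz inequality. This gives (H2).

In class (II), let $\chi$ be a dilate of a fixed smooth bump, equal to $1$ on $B(x,3\ell)$ and to $0$ outside $B(x,6\ell)$. Then
\begin{equation}\label{bump}
|\hat\chi(\kappa)|\le C\ell^D(1+\ell|\kappa|)^{-D-1}.
\end{equation}
In Fourier space, multiplication by $\chi$ is therefore dominated by the Hardy--Littlewood maximal operator. This operator is bounded on $L^2(|\kappa|^{a-D}d\kappa)$, because the weight is in the class $A_2$~\cite{Muckenhoupt}. Hence $\Var\sum\chi w\phi\le C_0\Var\sum w\phi$ for all finitely supported $w$, uniformly in $\ell$.

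Let $U$ and $V$ be linear combinations of the field in $B(x,3\ell)$ and $B(y,3\ell)$. We obtain $\Var U\le C_0\Var(U+tV)$ for all $t$, so their correlation is at most $\rho=(1-1/C_0)^{1/2}<1$. Gaussian hypercontractivity~\cite{Nelson} states that, under such a bound, arbitrary events of the two vectors satisfy $\Pp(E\cap F)\le[\Pp(E)\Pp(F)]^{1/(1+\rho)}$. This is (H1) with $\ell_0=b$ and $1+\eta=2/(1+\rho)$. Maximal correlations were used for Gaussian percolation in Refs.~\cite{Popov,Muirhead}.

Moving $E$ by $\pm h$ amounts to adding $\pm(h/R)\mu_1g$ to the field, for any $g$ equal to $1$ on $T$. By the Cameron--Martin formula, the two likelihood ratios have the constant product $e^{-Jh^2/R^2}$, with $J\le C\int|\hat g|^2|\kappa|^{D-a}d\kappa$. The indicator of $T$ gives $J\le C|S|$. A bump gives $J\le C(1+\diam S)^a$ by Eq.~(\ref{bump}). The Cauchy--Schwarz inequality then yields (H2).

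{\em Cluster abundance in 2D and 3D layers:} Let $M(\ell)$ be the mean number of detached clusters with diameter in $(\ell,80\ell]$, per unit area of free surface (unit length if $D=2$). Let $\bar N(\ell)$ be their mean mass.

\begin{theorem}\label{t1}
Under (H1)--(H3) there are $c>0$ and $\ell_1$ such that, for every even $\ell$ with $\ell_1\le\ell\le cR^{2/(2+a)}$,
\begin{equation}\label{main}
M(\ell)\ge\frac{cR}{\ell^{D}\,\min\{\bar N(\ell),\ell^a\}^{1/2}}\ge cR\,\ell^{-D-a/2}.
\end{equation}
\end{theorem}

A planar layer of class (I) thus contains at least $cR\ell^{-3}$ such clusters per unit length, at every scale up to $c\sqrt R$. Long-range correlations strengthen the bound. As $a\to0$, its exponent tends to $D$ and the exponent of its range tends to $1$.

Now suppose that scaling holds. That is, $\bar N(\ell)=\ell^{d_f+o(1)}$, and these clusters form a fraction $\ell^{-(\alpha-1)d_f+o(1)}$ of all detached clusters, as for a mass distribution $N^{-\alpha}$. There are at most $R+1$ clusters per unit area, so Eq.~(\ref{main}) gives
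\begin{equation}\label{ineq}
\alpha\le1+\frac{D}{d_f}+\frac{\min\{a,d_f\}}{2d_f}\le\frac32+\frac{D}{d_f}.
\end{equation}

The proof finds a depth where a crossing at scale $\ell$ is much more likely than one at scale $20\ell$. It then moves each resulting cluster up and down. Its second step adapts the argument of Chayes {\it et al.}~\cite{CCFS}, and its third is in the spirit of Newman's inequalities for independent percolation~\cite{Newman}. The exponent $a/2$ is that of the Weinrib--Halperin criterion~\cite{WH}.

{\it Proof.} Take $\ell\ge\max\{\ell_0,b\}$, and $c$ so small that $\ell\le R/1000$. The first step is a standard renormalization. On ${\cal A}(x,20\ell)$, stop the chain when it first leaves $B(x,40\ell)$. Round its two ends to the nearest points $y,y'$ of the grid $x+\ell\Z^D$. These lie in $B(x,41\ell)$ and are at least $19\ell$ apart. Both ${\cal A}(y,\ell)$ and ${\cal A}(y',\ell)$ occur. By (H1),
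\begin{equation}\label{ren}
q_{20\ell}(z)\le83^{2D}\max_{|j|\le41}q_\ell(z+j\ell)^{1+\eta}.
\end{equation}
Fix $0<\epsilon\le\theta$ with $83^{2D}(3\epsilon)^{1+\eta}\le\epsilon/2$. Choose $\ell_1$ so that $\delta(\ell)<\epsilon$ for $\ell\ge\ell_1$.

Second, write $q_\ell(z)=\sin^2\beta$ and $q_\ell(z+\ell)=\sin^2\beta'$, with $\beta,\beta'\in[0,\pi/2]$. Apply (H2) with $h=\ell/2$ to the crossing event at the middle depth and to its complement. Adding the two inequalities gives $\cos(\beta-\beta')\ge e^{-Ih^2/R^2}$, with $I\le C\ell^a$. Since $|\sin^2\beta-\sin^2\beta'|\le|\sin(\beta-\beta')|$,
\[
|q_\ell(z+\ell)-q_\ell(z)|\le C\ell^{1+a/2}/R\le\epsilon/41
\]
for $c$ small enough.

Descend from the upper band of (H3) in steps of $\ell$, and stop at the first depth $z_*$ where $q_\ell\ge\epsilon$. By (H3), $z_*\in[R/8,7R/8]$. The last display gives $q_\ell(z_*+j\ell)\le3\epsilon$ for $|j|\le41$, so $q_{20\ell}(z_*)\le\epsilon/2$ by Eq.~(\ref{ren}). For $x$ at depth $z_*$, the event ${\cal A}(x,\ell)\setminus{\cal A}(x,20\ell)$ therefore has probability at least $\epsilon/2$. It produces a whole cluster inside $B(x,40\ell)$ with diameter larger than $\ell$. Let $E^S$ be the event that $S$ is the vertex set of a cluster. Then
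\begin{equation}\label{seed}
\sum_{S\subset B(x,40\ell),\ \diam S>\ell}\Pp(E^S)\ge\epsilon/2 .
\end{equation}

Third, let $n(\sigma)$ be the mean number per unit area of detached clusters of shape $\sigma$. It is the sum over all depths of the probability of finding that shape at a given horizontal position. Take a set $S$ in Eq.~(\ref{seed}), of shape $\sigma$, and put $H=R/(16\sqrt{I(\sigma)})$. For $|h|\le H$ the translates of $S$ stay farther than $R/100$ from both faces. Since $E^S$ is an event on $S$, (H2) gives
\[
\Pp(E^S_h)+\Pp(E^S_{-h})\ge2e^{-1/256}\,\Pp(E^S).
\]
There are at least $H$ integers with $|h|\le H$. Summing over them, we find $n(\sigma)\ge H\,\Pp(E^S)/2$. Each shape has at most $(81\ell)^D$ positions in $B(x,40\ell)$, so Eq.~(\ref{seed}) becomes
\[
\frac\epsilon2\le\frac{32(81\ell)^D}{R}\sum_{\ell<\diam\sigma\le80\ell}n(\sigma)\sqrt{I(\sigma)} .
\]
By concavity, the sum is at most $CM(\ell)\min\{\bar N(\ell),\ell^a\}^{1/2}$. This proves Eq.~(\ref{main}). $\square$

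Equation~(\ref{ren}) also describes a layer without a bed. Suppose that, at one scale $\ell_2\ge\max\{\ell_0,b\}$, one has $q_{\ell_2}(z)\le\epsilon_0$ at all depths, where $83^{2D}\epsilon_0^{\eta/2}\le1$. Induction, using (H1) only, gives
\begin{equation}\label{nobed}
\sup_zq_{20^j\ell_2}(z)\le\epsilon_0^{(1+\eta/2)^j}.
\end{equation}
The tail of the diameter then decays faster than any power, on a scale independent of $R$.

{\em Volume fraction clusters in pure 2D layers:} We now place the beads on a triangular lattice, described in oblique coordinates. A bead at depth $z$ is {\it dense} with probability $p(z)$, independently of the others, and {\it loose} otherwise. Neighboring dense beads are linked, and only clusters of dense beads are counted. Sliding the rows over each other leaves this law unchanged, so it is compatible with any mean velocity profile.

The function $p$ is nondecreasing, with $p=0$ for $z<0$ and $p=1$ in the bed $z>R$. It crosses the threshold $1/2$ at $z_c=R/2$, with $R$ even, and
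\[
|p(z)-1/2|\asymp(|z-z_c|/R)^k,\qquad0\le z\le R.
\]
Here $k>0$, and $\asymp$ means equality up to constant factors. A linear profile has $k=1$.

An {\it arm} of length $r$ from $x$ is a dense path from $x$ to distance $r$. Let $\pi(r)$ be its probability at $p=1/2$. We set
\[
m(r)=r^2\pi(r),\quad W(r)=Rr^{-\frac3{4k}},\quad\ell_*=R^{\frac{4k}{4k+3}}.
\]
Note that $W(r)\ge r$ for $r\le\ell_*$. Let $\ell_N$ be the least integer with $m(\ell_N)\ge N$, so that $m(\ell_N)\asymp N$. Let ${\cal N}(N)$ be the mean number per unit length of finite clusters with at least $N$ beads.

\begin{theorem}\label{t2}
Fix $k>0$. For all large $R$ and $2\le N\le c\,m(\ell_*)$:

(a) ${\cal N}(N)\asymp R\,\ell_N^{-2-3/(4k)}$.

(b) For $1\le\lambda\le\ell_*/\ell_N$, at most a fraction $C\lambda^{-1/10}$ of these clusters have a diameter outside $[\ell_N/\lambda,\lambda\ell_N]$.

(c) For all $\lambda\ge1$, a given column of width $\lceil\ell_*\rceil$ meets a finite cluster of diameter larger than $\lambda\ell_*$ with probability at most $Ce^{-c\lambda}$.
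\end{theorem}

It is known that $\pi(r)=r^{-5/48+o(1)}$~\cite{LSW}. Hence ${\cal N}(N)=RN^{1-\alpha+o(1)}$ up to a mass $R^{\zeta+o(1)}$, with
\begin{equation}\label{exact}
\alpha=\frac{187+36/k}{91},\quad d_f=\frac{91}{48},\quad\zeta=\frac{91k}{48k+36}.
\end{equation}
For $k=1$ this gives $\alpha=223/91$, $\zeta=13/12$ and $\ell_*=R^{4/7}$. Table~\ref{tab} compares Eq.~(\ref{exact}) with published simulations. There is no adjustable parameter. The agreement is within about $1\%$, except at $k=1/4$ where it is about $5\%$.

\begin{table}
\caption{Exponents from Eq.~(\ref{exact}), and Manna's numerical estimates on the square lattice~\cite{Manna}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$k$ & $\alpha$ & $\alpha$ (Manna) & $\zeta$ & $\zeta$ (Manna)\\ \hline
0.25 & 3.637 & 3.80 & 0.474 & 0.50\\
0.50 & 2.846 & 2.83 & 0.758 & 0.75\\
0.75 & 2.582 & 2.59 & 0.948 & 0.95\\
1.00 & 2.451 & 2.45 & 1.083 & 1.08\\
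1.25 & 2.371 & 2.39 & 1.185 & 1.19\\
1.50 & 2.319 & 2.325 & 1.264 & 1.268\\
1.75 & 2.281 & 2.28 & 1.327 & 1.321
\end{tabular}
\end{ruledtabular}
\end{table}

The proof uses the following facts on homogeneous percolation~\cite{Kesten,NolinN,LSW}. They involve Kesten's characteristic length, which is $\asymp\xi(p)=|p-1/2|^{-4/3}$ by Ref.~\cite{Du}. All rectangles below have bounded aspect ratio.

(F1) An arm of length $r$ has probability at most $C\pi(\min\{r,\xi(p)\})$. If $1/4\le p\le3/4$ and $r/\xi(p)$ is bounded, it has probability at least $c\pi(r)$. In that regime, dense and loose crossings of rectangles of size $r$ have probability at least $c$.

(F2) For $p<1/2$, a dense crossing of a rectangle of size $r$ has probability at most $Ce^{-cr/\xi(p)}$. The same holds for loose crossings when $p>1/2$.

(F3) For $r\le s$, $c(r/s)^{1/8}\le\pi(s)/\pi(r)\le C(r/s)^{1/10}$.

All these events are monotone, so the bounds pass to the layer by comparison with a homogeneous system. We also use the Harris inequality: increasing events are positively correlated.

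{\it Local estimates.} Let $x$ have depth $z\in[0,R]$, and put $\xi_z=(|z-z_c|/R)^{-4k/3}$. For $1\le r\le\ell_*$, comparison with an integral gives
\begin{equation}\label{rows}
\sum_ze^{-cr/\xi_z}\le CW(r).
\end{equation}
On $B(x,10r)$ we have $p\le1/2+C\min\{\xi_z,\ell_*\}^{-3/4}$. By (F1) and (F3), for $y\in B(x,9r)$ and $u\le r$,
\begin{equation}\label{arm}
\Pp(y\text{ has an arm of length }u)\le\Lambda\pi(u),
\end{equation}
where $\Lambda=C(1+r/\xi_z)^{1/8}$.

Let $X$ count the sites of $B(x,9r)$ that have an arm of length $r$. For every integer $t\ge1$,
\begin{equation}\label{mom}
\Ee X^t\le C_t\Lambda^tm(r)^t .
\end{equation}
This is a classical moment bound~\cite{Nguyen}, and we include its proof. The case $t=1$ is Eq.~(\ref{arm}). For $t\ge2$ distinct sites, let $u_i$ be the distance from the $i$th site to the nearest other one. Disjoint boxes and Eq.~(\ref{arm}) bound the probability of all the arms by $\prod_iC\Lambda\pi(u_i)$. Join each site to its nearest neighbor, breaking ties by a fixed order on pairs. The resulting graph consists of trees, each rooted at a pair of mutual neighbors. For each of the finitely many such graphs, sum over positions, leaves first. By (F3), a site outside the root pairs contributes $C\sum_{u\le18r}u\pi(u)\le Cm(r)$. A root pair contributes $Cr^2\sum_{u\le18r}u\pi(u)^2\le Cm(r)^2$. Coinciding sites give lower moments, and $m(r)\ge c$. This proves Eq.~(\ref{mom}).

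Next, let $F(x,r)$ be the event that a {\it finite} cluster joins $B(x,r)$ to the outside of $B(x,2r)$. If $r\le\ell_*$ or $|z-z_c|\ge4r$, it is contained in an event $F'$ with
\begin{equation}\label{fin}
\Pp(F')\le Ce^{-cr/\xi_z},
\end{equation}
where $F'$ is either decreasing or independent of the sites of $B(x,r)$. There are three cases.
\begin{itemize}
\item If $z\le z_c-4r$, let $F'$ be a dense crossing of the annulus $B(x,2r)\setminus B(x,r)$. There $p\le1/2-c\xi_z^{-3/4}$, and (F2) applies.
\item If $z\ge z_c+4r$, let $F'$ be the absence of a dense circuit around this annulus that is joined to the bed. In all rows from $z-2r$ downward, $p\ge1/2+c\xi_z^{-3/4}$. We build the circuit, and a path to the bed, from crossings of rectangles of sizes $r,2r,4r,\dots$ By (F2), the probability of failure is at most $\min\{1,\sum_iCe^{-c2^ir/\xi_z}\}$, which gives Eq.~(\ref{fin}).
\item Otherwise $|z-z_c|<4r\le4\ell_*$, so $\xi_z\ge cr$. We take for $F'$ the sure event.
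\end{itemize}

{\it Upper bounds.} Write $\ell=\ell_N$, and consider first diameters larger than $s=\lambda\ell\le\ell_*$. For $s<4$ the bound below is trivial, so let $r=\lfloor s/4\rfloor\ge1$. A site $x$ of such a finite cluster has an arm of length $r$, and $F(x,r)$ occurs. By independence or the Harris inequality, this has probability at most $C\Lambda\pi(r)e^{-cr/\xi_z}$. The factor $\Lambda$ is absorbed by decreasing $c$. We sum over $z$ with Eq.~(\ref{rows}) and divide by $N$. These clusters contribute to ${\cal N}(N)$ at most
\begin{equation}\label{large}
C\pi(s)W(s)/N\le C\lambda^{-1/10}W(\ell)/\ell^2 .
\end{equation}

Consider next diameters in $(4r,8r]$, with $r$ a power of $2$ and $r\le\ell$. Cover the layer with boxes $B(x,r)$ centered on a grid of spacing $r$. If such a cluster meets $B(x,r)$, then $F(x,r)$ occurs and all its sites are counted by $X$. The number of those of mass at least $N$ is an integer not exceeding $X/N$. It is therefore at most $(X/N)^t\,{\bf 1}_{F(x,r)}$ for every $t\ge1$. By the Cauchy--Schwarz inequality and Eqs.~(\ref{mom}) and (\ref{fin}), its mean is at most $C_t[m(r)/N]^te^{-cr/\xi_z}$. Summing over the grid gives, per unit length,
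\[
C_t\left[\frac{m(r)}N\right]^t\frac{W(r)}{r^2}\le C_t\left(\frac r\ell\right)^{\frac{15t}8-2-\frac3{4k}}\frac{W(\ell)}{\ell^2},
\]
where (F3) was used. Choose $t$ so that the exponent is at least $1$, and sum over $r$. Diameters up to $\ell/\lambda$ then contribute at most $C\lambda^{-1}W(\ell)/\ell^2$. Clusters of diameter at most $4$ have at most $25$ beads and only affect the constants.

Together with Eq.~(\ref{large}) at $\lambda=1$, this proves the upper bound in (a). It also proves (b), once the lower bound in (a) is known.

{\it Lower bound.} Let $r\le\ell_*$, and consider the band $|z-z_c|\le\max\{c_0W(r),10r\}$. For small $c_0$ and large $R$, it has $1/4\le p\le3/4$ and $|p-1/2|\le Cr^{-3/4}$. Take a box $B(x,4r)$ inside the band. Let $Y$ count the sites of $B(x,r)$ joined to the boundary of $B(x,2r)$ within that box.

By (F1), $\Ee Y\ge cm(r)$. By Eq.~(\ref{mom}), $\Ee Y^2\le Cm(r)^2$. The Paley--Zygmund inequality gives $\Pp(Y\ge c_1m(r))\ge c$. By the Harris inequality and (F1), we may also require a dense circuit in $B(x,2r)\setminus B(x,r)$. It joins these $Y$ sites into one cluster. Independently, with probability at least $c$, a loose circuit in $B(x,4r)\setminus B(x,2r)$ encloses this cluster.

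The band holds at least $cW(r)/r^2$ disjoint such boxes per unit length, so ${\cal N}(N)\ge cW(r)/r^2$ whenever $c_1m(r)\ge N$. By (F3), the latter holds for $r$ equal to a fixed multiple of $\ell_N$. This $r$ is at most $\ell_*$ if $N\le c\,m(\ell_*)$ with $c$ small. Parts (a) and (b) follow.

{\it Cutoff.} We refine the column argument of Ref.~\cite{NolinG}. Split the lattice into columns of width $L=\lceil\ell_*\rceil$. Call a column {\it pinned} if each of its dense left--right crossings is joined to the bed within the column. Different columns are independent. We claim that each is pinned with probability at least $c$.

Let $G$ be the event that the column has a loose left--right crossing between rows $z_c-2L$ and $z_c-L$, and a loose path from the free surface to row $z_c-L$. Let $U$ be the event that it has a dense path from row $z_c-2L$ to the bed. Both can be built from crossings of overlapping rectangles of size $L$. Those within $3L$ of $z_c$ succeed with probability at least $c$, by (F1). The others lie on the side that favors the required type of bead. At distance $jL$ they fail with probability at most $\min\{1-c,C\exp(-cj^{4k/3})\}$. The resulting product converges, so the Harris inequality gives $\Pp(G),\Pp(U)\ge c$.

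On $G$, the highest dense left--right crossing $\Gamma$ lies entirely below row $z_c-2L$. Given $\Gamma$, the sites below it keep their original law. A path realizing $U$ must meet such a $\Gamma$. Hence $\Gamma$ is joined to the bed with conditional probability at least $\Pp(U)$. Every other dense crossing then meets $\Gamma$, this path or the bed. The column is thus pinned with probability at least $\Pp(G)\Pp(U)$, as claimed.

It suffices to prove (c) for large $\lambda$, with $L$ in place of $\ell_*$. Suppose that a finite cluster meets the given column and has horizontal extent at least $\lambda L$. It crosses at least $\lambda/2-2$ consecutive columns on one side, and none of them can be pinned. This has probability at most $Ce^{-c\lambda}$.

Otherwise its vertical extent is at least $\lambda L$. It then has a site at distance at least $\lambda L/2$ from row $z_c$, and within $(\lambda+1)L$ of the column. Put $r=\lfloor\lambda L/20\rfloor$. The event $F(x,r)$ occurs for some $x$ on a grid of spacing $r$, with $|z-z_c|=jr$, $j\ge4$, and a bounded number of horizontal positions. By Eq.~(\ref{fin}), the probability is at most
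\[
C\sum_{j\ge4}\exp\!\left[-c(r/\ell_*)^{1+4k/3}j^{4k/3}\right]\le Ce^{-c\lambda}.
\]
This proves (c). $\square$

{\em Discussion:} Bonamy {\it et al.} proposed that a static bed yields power laws, whereas flow down a rough plane yields a typical cluster size. Theorem~\ref{t1} and Eq.~(\ref{nobed}) prove a version of this contrast, without a fragmentation cascade. What matters is whether the linking rule passes from non-percolating to percolating at some depth. Changing the rotation speed or the threshold of the rule moves that depth. It leaves the exponents in Eq.~(\ref{main}) unchanged as long as the hypotheses persist. Hypothesis (H3) is natural for the volume fraction rule, and would have to be tested for the alignment rule.

The three measured pairs $(\alpha,d_f)$~\cite{Bonamy} can be compared with Eq.~(\ref{ineq}) for $D=2$, although they cover a short range of scales. For aligned clusters in quasi-2D flow, $d_f=1.6\pm0.1$ gives a bound of $2.75\pm0.08$. The measured $\alpha=2.9\pm0.1$ is compatible with it only at the edge of the error bars. For aligned clusters in pure 2D flow, the pair $(2.0\pm0.1,\,1.9\pm0.1)$ satisfies the bound. It coincides with the flat-profile limit $k\to\infty$ of Eq.~(\ref{exact}), namely $(2.05,\,1.90)$, in which $\ell_*$ also reaches $R$.

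The value $\alpha\simeq1.5$ for dense clusters satisfies the bound too, but our solvable layer does not explain it. Counting beads gives ${\cal N}(N)\le(R+1)/N$ in any layer. An exponent below $2$ therefore cannot persist as $R$ grows, unless the number of small clusters per bead tends to zero.

Fractal clusters with a power-law distribution do not by themselves show that the flowing phase is critical. In Theorem~\ref{t2} the beads are independent, and only one depth is at threshold. A characteristic length exists there: along a stretch of length $R$, the largest finite cluster has diameter $O(\ell_*\log R)\ll R$ with high probability. The growth of the cutoff with $R$, and the depths at which large clusters are found, would distinguish such a layer from one that is critical throughout.

Two limits of these results should be noted. Theorem~\ref{t1} is a lower bound, and does not by itself establish a pure power law or fractality. These are proved only for the layer of Theorem~\ref{t2}, and for the cumulative distribution. Also, the criteria treated here are local, like those used in the drum. Clusters defined by constraint counting~\cite{Henkes,Naald} are nonlocal, and we have not shown that they satisfy (H1) and (H2).

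\end{document}
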